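\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}
\newcommand\ex{{\mathrm{ex}}}
\newcommand\PP{\mathbb P}
\newcommand\EE{\mathbb E}
\newcommand\rr{\mathbf r}
\newcommand\yy{\mathbf y}
\newcommand\zz{\mathbf z}
\newcommand\WW{\mathcal W}

\title{A characterization of ordered cycles with extremal exponent $3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
Ordered forests of interval chromatic number 2 are now known to have almost linear extremal functions, but ordered cycles are much less understood. Pach and Tardos found arbitrarily long ordered cycles with extremal function $\Omega(n^{4/3})$, while the best general upper bound, due to Janzer, Janzer, Magnan and Methuku, is $n^{3/2+o(1)}$. We show that the four-cycle is the only cycle for which the exponent $3/2$ is correct. For $k\ge3$, every ordered $2k$-cycle of interval chromatic number 2 has extremal function $O(n^{3/2-c_0k^{-17}})$, where $c_0>0$ is an absolute constant. We do not determine the optimal exponent, and conjecture that it never exceeds $4/3$.
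\end{abstract}

\section{Introduction}

In the extremal theory of ordered graphs one forbids a subgraph only when it appears in a prescribed order. The central cases of this theory can be phrased in terms of 0-1 matrices, following F\"uredi and Hajnal, \cite{FH}.

\begin{definition}
We identify a 0-1 matrix with the bipartite graph whose vertices are its \emph{rows} and \emph{columns} and whose edges are its 1-entries. The rows are linearly ordered, and so are the columns. A matrix $G$ \emph{contains} the matrix $P$ (called the \emph{pattern}) if there are order preserving injections from the rows and columns of $P$ to the rows and columns of $G$ that map edges to edges. Otherwise $G$ \emph{avoids} $P$. The \emph{extremal function} $\ex(n,P)$ is the largest number of edges in an $n\times n$ matrix avoiding $P$.

A \emph{cycle pattern of size $k$} is a $k\times k$ matrix whose graph is a cycle of length $2k$.
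\end{definition}

For forests, the ordering costs only a subpolynomial factor. Kucheriya and Tardos, \cite{KT}, proved this for edge-ordered forests of order chromatic number 2, settling a conjecture from \cite{GMNPTV}. Recently Gishboliner and Li, \cite{GL}, proved that $\ex(n,P)=n^{1+o(1)}$ for every acyclic pattern $P$. Pettie and Tardos, \cite{PeT}, had shown that the extra factor can be as large as $2^{\Omega(\sqrt{\log n})}$.

For cycles, the ordering can change the exponent. A graph with no cycle of length $2k$ has $O(n^{1+1/k})$ edges by the theorem of Bondy and Simonovits, \cite{BS}. In contrast, Pach and Tardos, \cite{PT}, used point-line incidences to find arbitrarily large cycle patterns with extremal function $\Omega(n^{4/3})$.

This raises the question of how large the exponent of a cycle pattern can be. The only cycle pattern of size 2 is the all-one matrix, and its extremal function is $\Theta(n^{3/2})$, see \cite{KST}. Janzer, Janzer, Magnan and Methuku, \cite{JJMM}, proved a conjecture of Methuku and Tomon, \cite{MT}, which implies that $\ex(n,C)\le n^{3/2+o(1)}$ for every cycle pattern $C$. Smaller exponents have been obtained when several cycles are forbidden simultaneously. For example, Gy\H ori, Kor\'andi, Methuku, Tomon, Tompkins and Vizer, \cite{GKMTTV}, proved an $O(n^{4/3})$ bound for certain pairs of hexagons. We know of no published bound with exponent below $3/2$ for a single cycle pattern. Our main result gives such a bound for all cycle patterns except the four-cycle.

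\begin{theorem}\label{main}
There is an absolute constant $c_0>0$ such that every cycle pattern $C$ of size $k\ge3$ satisfies
$$\ex(n,C)=O\bigl(n^{3/2-c_0k^{-17}}\bigr).$$
\end{theorem}

The theorem transfers to graphs with a linear order on the entire vertex set. Let $\ex_<(n,F)$ denote the extremal function of such a graph $F$. The \emph{interval chromatic number} of $F$ is the least number of independent intervals that cover its vertices. We use two results of \cite{PT}. If the interval chromatic number is at least 3, then $\ex_<(n,F)=\Theta(n^2)$. If it is 2, the two intervals define a pattern $P$, then $\ex(n,P)\le\ex_<(2n,F)$, and for $c>1$ the bound $\ex(n,P)=O(n^c)$ implies $\ex_<(n,F)=O(n^c)$. This gives the following trichotomy.

\begin{corollary}
Let $F$ be a vertex-ordered cycle. If its interval chromatic number is at least 3, then $\ex_<(n,F)=\Theta(n^2)$. If it is a four-cycle of interval chromatic number 2, then $\ex_<(n,F)=\Theta(n^{3/2})$. In all other cases $\ex_<(n,F)=O(n^c)$ for some $c=c(F)<3/2$.
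\end{corollary}

Let us outline the proof of Theorem~\ref{main}. We fix a row $x$ to play the first row of $C$ and work with the rows at distance two from $x$. Each of these rows is labeled by a common neighbor with $x$. The rest of the cycle will consist of two walks that start from the same column and end in rows with suitable labels. The difficulty is that the two walks and the two labels have to interleave in an arbitrary prescribed way. Our main observation is that in a matrix with nearly $n^{3/2}$ edges that avoids $C$, a random neighbor of a random row carries very little information about \emph{any} coarse partition of the rows. Whenever an ordered walk is missing, we find a refinement of the partition about which the neighbor does carry information. This cannot happen at many scales.

Several ingredients come from earlier work. Lemma~\ref{codegree} is an unbalanced form of a special case of the theorem of \cite{JJMM}, and its proof is theirs. Passing to shorter and shorter intervals until an increment becomes impossible is the strategy of \cite{KT} and \cite{MT}. Selecting a scale with the chain rule for entropy appears in \cite{GL}. Refining partitions with mutual information as the potential is modeled on Tao's proof of the regularity lemma, \cite{Tao}.

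In Section~\ref{sec2} we carry out the increment argument, and summarize it in Theorem~\ref{step}. In Section~\ref{sec3} we use it to close a cycle and prove Theorem~\ref{main}. Section~\ref{sec4} lists some open problems.

\section{The information increment step}\label{sec2}

Throughout this section $C$ is a cycle pattern of size $k\ge3$, $0<\varepsilon\le1/40$, and $n$ is a power of $k$ that is sufficiently large in terms of $k$ and $\varepsilon$. We fix an $n\times n$ matrix $G$ avoiding $C$ and set
$$\Lambda=n^\varepsilon,\qquad\theta=\frac1{16k^2}.$$
We identify the rows, and also the columns, with the strings of length $\log_kn$ over $[k]=\{1,\dots,k\}$ in lexicographic order. We write $v[i]$ for the $i$-th digit of $v$ and $v[\le i]$ for the prefix formed by its first $i$ digits. Entropy $H(\cdot)$ and mutual information $I(\cdot\,;\cdot)$ are measured with the natural logarithm.

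Let $R$ be a set of at least $n/\Lambda^4$ rows, and let $\rr$ be a uniform random element of $R$. The parts of a partition of $R$ will be called \emph{cells}. Suppose that a nonempty set $Y_j(r)$ of neighbors of $r$ is given for each $r\in R$ and $j\in[k]$.

\begin{definition}
Let $U\subseteq R$, let $a\ge0$, and let $s=((j_1,i_1),\dots,(j_m,i_m))$ be a possibly empty sequence of pairs from $[k]$. A row $r_0\in U$ \emph{follows $s$ in $U$ at level $a$} if $G$ has a walk $r_0y_1r_1\dots y_mr_m$ such that
$$y_t\in Y_{j_t}(r_{t-1}),\qquad r_t\in U,\qquad r_t[a+1]=i_t\qquad\text{for }1\le t\le m.$$
We call $U$ \emph{flexible at level $a$} if, for every sequence $s$, all but at most $\theta|U|$ rows of $U$ follow $s$ in $U$ at level $a$.
\end{definition}

\begin{theorem}\label{step}
Let $Q\ge\Lambda^{24}$ and let $A$ be a positive integer with $2Q(2k)^A\le n^{1/3}$. Assume that every set $Y_j(r)$ has at least $\sqrt n/(\Lambda^2Q)$ elements, and let $\WW_0$ be a partition of $R$ into at most $2Q$ cells. Then there are successive refinements $\WW_1,\dots,\WW_A$ of $\WW_0$ such that the rows in a cell of $\WW_a$ agree in their first $a$ digits, and the cells $W_a\in\WW_a$ containing $\rr$ satisfy
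$$\sum_{a=0}^{A-1}\PP(W_a\text{ is not flexible at level }a)\le1700k^7\ln Q.$$
\end{theorem}

The proof needs four lemmas. For a set $U$ of rows, let $d_U(y)$ be the number of neighbors of the column $y$ in $U$. Let $\lambda(U)$ be the number of unordered pairs of rows in $U$ that have a common neighbor.

\begin{lemma}\label{codegree}
There is a constant $N=N(k,\varepsilon)$ such that every set $U$ of rows satisfies
$$\sum_{y:\ d_U(y)\ge N}d_U(y)^2\le\Lambda\cdot\lambda(U)\le\Lambda|U|^2.$$
The same holds in every subgraph of $G$, and also with the roles of rows and columns exchanged.
\end{lemma}

\begin{proof}
Subgraphs of $G$ avoid $C$, and the transpose of $C$ is again a cycle pattern, so it is enough to prove the first statement.

Let $h=\lceil4k/\varepsilon\rceil$ and $q=\lceil n^{1/h}\rceil$. For this proof only, represent the columns by strings in $[q]^h$, preserving their order. Let $e$ be a pair of rows in $U$ and let $y$ be a common neighbor of $e$. Call $i\in[h]$ a \emph{fork} of $(e,y)$ if another common neighbor of $e$ first differs from $y$ in position $i$. Such a neighbor is a \emph{witness} for the fork. Call $(e,y)$ \emph{poor} if it has fewer than $2k$ forks.

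Generate a common neighbor of $e$ digit by digit, always choosing uniformly among the digits that can be completed to a common neighbor. If $(e,y)$ is poor, we obtain $y$ with probability at least $q^{-2k}$. So there are at most $q^{2k}\lambda(U)$ poor pairs $(e,y)$ in total.

Now fix $y$. If $(e,y)$ is not poor, then it has $k$ forks with witnesses on the same side of $y$. Color $e$ by this side and this set of $k$ forks. The order of witnesses on a given side of $y$ is determined by their forks. Suppose that $y$ has $k$ neighbors in $U$ all of whose pairs received the same color. Map the rows of $C$ to these $k$ rows in order. The $t$-th column of $C$ is adjacent to two rows; map it to a witness for the corresponding pair, using the $t$-th fork in the order just described. This is a copy of $C$, a contradiction.

Only $2\binom hk$ colors are used. By Ramsey's theorem there is an $N=N(k,\varepsilon)$ such that any $N$ neighbors of $y$ in $U$ include a pair $e$ with $(e,y)$ poor. If $d=d_U(y)\ge N$, then averaging shows that there are at least $\binom d2/\binom N2\ge d^2/N^2$ such pairs. Hence the sum in the lemma is at most $N^2q^{2k}\lambda(U)\le N^24^kn^{\varepsilon/2}\lambda(U)\le\Lambda\cdot\lambda(U)$.
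\end{proof}

The next lemma is the main observation mentioned in the Introduction. Note that the bound does not depend on the partition.

\begin{lemma}\label{info}
Let $\yy$ be a random neighbor of $\rr$, and let $M\ge1$ be such that $(\rr,\yy)$ equals any given edge with probability at most $Mn^{-3/2}$. Let $\WW$ be a partition of $R$ into at most $n^{1/3}$ cells, and let $W$ be the cell containing $\rr$. Then
$$I(\yy;W)\le\ln(2M^2\Lambda).$$
\end{lemma}

\begin{proof}
Let $D=d_W(\yy)$. We treat the cases $D<N$ and $D\ge N$ separately. Using Lemma~\ref{codegree} and $|R|\ge n^{0.9}$ we get
$$\EE\frac D{|W|}\le\frac{N|\WW|}{|R|}+\frac M{n^{3/2}}\sum_{U\in\WW}\ \sum_{y:\ d_U(y)\ge N}\frac{d_U(y)^2}{|U|}\le\frac{Nn^{1/3}}{n^{0.9}}+\frac{M\Lambda}{\sqrt n}\le\frac{2M\Lambda}{\sqrt n}.$$
We have $H(\rr\mid W)=\EE\ln|W|$ and $H(\rr\mid\yy,W)\le\EE\ln D$. So Jensen's inequality gives
$$I(\yy;\rr\mid W)\ge-\EE\ln\frac D{|W|}\ge\ln\frac{\sqrt n}{2M\Lambda}.$$
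On the other hand,
$$I(\yy;\rr)=H(\rr)+H(\yy)-H(\rr,\yy)\le2\ln n-\ln(n^{3/2}/M)=\ln(M\sqrt n).$$
As $W$ is a function of $\rr$, we have $I(\yy;W)=I(\yy;\rr)-I(\yy;\rr\mid W)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{pinsker}
Let $X$ and $Z$ be random variables, where $X$ takes values in a set of size $m$ and $H(X\mid Z)\ge\ln m-\delta$. Call a value $z$ of $Z$ \emph{uneven} if one of the $m$ values of $X$ has probability less than $1/(2m)$ given $Z=z$. Then $Z$ is uneven with probability at most $2m^2\delta$.
\end{lemma}

\begin{proof}
If $z$ is uneven, the conditional distribution of $X$ has total variation distance at least $1/(2m)$ from the uniform distribution. By Pinsker's inequality, $\ln m-H(X\mid Z=z)\ge1/(2m^2)$. Now apply Markov's inequality.
\end{proof}

We call a set $U\subseteq R$ \emph{mixing} if for every $j\in[k]$ and all $S,T\subseteq U$ with $|S|,|T|\ge\theta|U|$, there is a row $r\in T$ such that some column of $Y_j(r)$ has a neighbor in $S$. We call $U$ \emph{balanced at level $a$} if for every $i\in[k]$ at least $|U|/(2k)$ rows $r\in U$ have $r[a+1]=i$.

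\begin{lemma}\label{flexible}
If $U$ is mixing and balanced at level $a$, then it is flexible at level $a$.
\end{lemma}

\begin{proof}
We use induction on the length of $s$. Every row follows the empty sequence. Let $s$ consist of the pair $(j,i)$ followed by the sequence $s'$. Let $S$ be the set of rows $r\in U$ that have $r[a+1]=i$ and follow $s'$. By the inductive hypothesis, $|S|\ge|U|/(2k)-\theta|U|\ge\theta|U|$. Let $T$ be the set of rows of $U$ that do not follow $s$. If $r\in T$, then no column of $Y_j(r)$ has a neighbor in $S$. Since $U$ is mixing, this forces $|T|<\theta|U|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{step}]
We obtain $\WW_{a+1}$ from $\WW_a$ in two steps. First, for every cell $U$ that is not mixing we choose $j$, $S$ and $T$ showing this, and we split $U$ into $S$ and $U\setminus S$. Then we split every cell according to digit $a+1$. Thus $\WW_A$ has at most $2Q(2k)^A\le n^{1/3}$ cells. Let $q_a$ be the probability that $W_a$ is not mixing.

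For $j\in[k]$ let $\yy_j$ be a uniform random element of $Y_j(\rr)$. Lemma~\ref{info} applies to $\yy_j$ with $M=\Lambda^6Q$, and gives
\begin{equation}\label{budget}
\sum_{a=0}^{A-1}I(\yy_j;W_{a+1}\mid W_a)\le I(\yy_j;W_A)\le\ln(2\Lambda^{13}Q^2)\le3\ln Q.
\end{equation}

Condition on $W_a=U$, where $U$ is not mixing, and let $j,S,T$ be as chosen above. The event $\rr\in S$ has probability at least $\theta$. With probability at least $\theta$ we have $\rr\in T$, so $\yy_j$ has no neighbor in $S$. Given any such value of $\yy_j$, the event $\rr\in S$ is impossible, because $\yy_j$ is adjacent to $\rr$. The relative entropy of this posterior distribution of the event with respect to its prior distribution is at least $-\ln(1-\theta)\ge\theta$. As $W_{a+1}$ determines whether $\rr\in S$, we conclude that $I(\yy_j;W_{a+1}\mid W_a=U)\ge\theta^2$. Averaging over $U$ gives $\sum_jI(\yy_j;W_{a+1}\mid W_a)\ge\theta^2q_a$. Together with (\ref{budget}) this yields
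$$\sum_{a=0}^{A-1}q_a\le3k\theta^{-2}\ln Q=768k^5\ln Q.$$

Next let $\delta_a=\ln k-H(\rr[a+1]\mid W_a)$. By the construction, $H(W_{a+1}\mid W_a)\le\ln k-\delta_a+q_a\ln2$. Summing over $a$ we get
$$H(W_A)\le\ln(2Q)+A\ln k-\sum_a\delta_a+\sum_aq_a.$$
Every cell of $\WW_A$ has at most $n/k^A$ rows and $|R|\ge n/\Lambda^4$, so $H(W_A)\ge A\ln k-4\ln\Lambda$. Therefore
$$\sum_a\delta_a\le\sum_aq_a+\ln(2Q)+4\ln\Lambda\le770k^5\ln Q.$$

By Lemma~\ref{pinsker}, the cell $W_a$ fails to be balanced at level $a$ with probability at most $2k^2\delta_a$. By Lemma~\ref{flexible}, the sum in the theorem is at most
$$\sum_a(q_a+2k^2\delta_a)\le(768k^5+1540k^7)\ln Q\le1700k^7\ln Q.\qedhere$$
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec3}

The first and the last row of $C$ cannot both be adjacent to the first and the last column, as $C$ has no four-cycle. So some corner entry of $C$ is 0. Reversing the order of the rows or of the columns does not change the extremal function. We may therefore assume that the first row $u_1$ and the first column $v_1$ of $C$ are not adjacent. Denote the rows of $C$ by $u_1<\dots<u_k$ and its columns by $v_1<\dots<v_k$.

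Let $\varepsilon=c_0k^{-17}$ and keep the notation $\Lambda$, $\theta$ and $N$ of Section~\ref{sec2}. Set
$$\eta=\frac1{100k^4},\qquad B=2\left\lceil\frac{13k\ln\Lambda}\eta\right\rceil,\qquad Q=k^B,\qquad A=\left\lceil\frac{1701k^7\ln Q}\eta\right\rceil,\qquad\Delta=\frac{\sqrt n}{\Lambda^2}.$$
Clearly $Q\ge\Lambda^{24}$. For large $n$ we have $B=O(k^5\ln\Lambda)$ and $A=O(k^{16}\ln k\ln\Lambda)$. Hence $\ln(2Q(2k)^A)=O(k^{17}\ln\Lambda)$, where all implied constants are absolute. We choose the absolute constant $c_0$ so small that $\varepsilon\le1/40$ and
$$2Q(2k)^A\le n^{1/3}.$$

The extremal function is monotone in $n$, so it is enough to consider large powers $n$ of $k$. Suppose for a contradiction that the $n\times n$ matrix $G$ avoids $C$ and has at least $n^{3/2}/\Lambda$ edges. A \emph{strip} is the set of all rows with a given prefix of length $A$. A \emph{block} is the set of all columns with a given prefix of length $B$.

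We first remove the edges that are too concentrated. Delete the edge $ry$ if, in $G$, the column $y$ has more than $\Lambda^3\sqrt n/k^A$ neighbors in the strip of $r$, or the row $r$ has more than $\Lambda^3\sqrt n/Q$ neighbors in the block of $y$. Both thresholds exceed $N$. Applying Lemma~\ref{codegree} to each strip, we see that the first rule deletes at most
$$k^A\cdot\frac{\Lambda(n/k^A)^2}{\Lambda^3\sqrt n/k^A}=n\Delta$$
edges. The same bound holds for the second rule. Let $G_0$ be the remaining graph.

A block is \emph{heavy} for the row $r$ if $r$ has at least $\Delta/Q$ neighbors in it in $G_0$. A string of length less than $B$ is \emph{full} for $r$ if each of its $k$ one-digit extensions is a prefix of the columns in some heavy block for $r$. We call an edge $ry$ of $G_0$ \emph{usable} if
\begin{description}
\item[(i)] $r$ has at least $\Delta$ neighbors $z$ in $G_0$ with $z[\le B/2]<y[\le B/2]$,
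\item[(ii)] the block of $y$ is heavy for $r$, and
\item[(iii)] there are at most $5k\ln\Lambda$ values $0\le b<B$ for which $y[\le b]$ is not full for $r$.
\end{description}

\begin{lemma}\label{usable}
Every row $r$ is incident to at most $4\Delta$ edges of $G_0$ that are not usable.
\end{lemma}

\begin{proof}
In $G_0$, the row $r$ has at most $\Lambda^3\sqrt n/\sqrt Q\le\Delta$ neighbors with any given prefix of length $B/2$. Considering the last neighbor violating (i), we see that at most $2\Delta$ edges violate (i). There are $Q$ blocks, so at most $\Delta$ edges violate (ii).

If $r$ has a heavy block, generate one digit by digit, always choosing uniformly among the digits that can be completed to a heavy block. A heavy block whose columns violate (iii) is obtained with probability at least
$$\frac1Q\left(\frac k{k-1}\right)^{5k\ln\Lambda}\ge\frac{\Lambda^5}Q.$$
So there are at most $Q/\Lambda^5$ such blocks. Together they contain at most $(Q/\Lambda^5)(\Lambda^3\sqrt n/Q)=\Delta$ neighbors of $r$.
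\end{proof}

Let $G_1$ be the graph of the usable edges. It has at least $n^{3/2}/\Lambda-6n\Delta$ edges, and at least $n^{3/2}/(3\Lambda)$ of these are incident to columns of degree at least $N$ in $G_1$. By the Cauchy--Schwarz inequality and Lemma~\ref{codegree}, at least $n^2/(9\Lambda^3)\ge n^2/\Lambda^4$ pairs of rows have a common neighbor in $G_1$. Hence there are a row $x$ and a set $R$ of at least $n/\Lambda^4$ rows, all after $x$, such that every $r\in R$ has a common neighbor with $x$ in $G_1$.

For each $r\in R$ we fix such a common neighbor $\ell(r)$ and call it the \emph{label} of $r$. We also let $Z(r)$ be the set of neighbors $z$ of $r$ in $G_0$ with $z[\le B/2]<\ell(r)[\le B/2]$. By (i), $|Z(r)|\ge\Delta$. Let $\rr$ be uniform in $R$, let $\zz$ be uniform in $Z(\rr)$, and write
$$\sigma=\rr[\le A],\qquad\tau=\ell(\rr)[\le B].$$
The next lemma says that even when $\zz$ is known, the strip of $\rr$ and the block of its label are nearly uniform and nearly independent.

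\begin{lemma}\label{joint}
$H(\sigma,\tau\mid\zz)\ge(A+B)\ln k-24\ln\Lambda$.
\end{lemma}

\begin{proof}
In $G_0$, the row $x$ has at most $\Lambda^3\sqrt n/Q$ neighbors in a given block, and each of these has at most $\Lambda^3\sqrt n/k^A$ neighbors in a given strip. So $(\sigma,\tau)$ takes any given value with probability at most $\Lambda^{10}/k^{A+B}$. This gives $H(\sigma,\tau)\ge(A+B)\ln k-10\ln\Lambda$.

The values of $(\sigma,\tau)$ partition $R$ into at most $n^{1/3}$ cells. Lemma~\ref{info} with $M=\Lambda^6$ gives $I(\zz;\sigma,\tau)\le\ln(2\Lambda^{13})\le14\ln\Lambda$, and the lemma follows.
\end{proof}

For $0\le a<A$ and $0\le b<B$ define the nonnegative quantities
$$\alpha_a=\ln k-H(\sigma[a+1]\mid\zz,\tau,\sigma[\le a]),\qquad\beta_b=\ln k-H(\tau[b+1]\mid\zz,\sigma,\tau[\le b]).$$
By Lemma~\ref{joint} and the chain rule, both $\sum_a\alpha_a$ and $\sum_b\beta_b$ are at most $24\ln\Lambda$.

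We now choose the two levels at which the cycle will be embedded, starting with the columns. Let $f_b$ be the probability that $\tau[\le b]$ is not full for $\rr$. By (iii), $\sum_bf_b\le5k\ln\Lambda$. Thus $\sum_b(\beta_b+f_b)\le13k\ln\Lambda\le\eta B/2$, and we can fix $b$ with
$$B/2\le b<B\qquad\text{and}\qquad\beta_b+f_b\le\eta.$$

Call $r\in R$ \emph{rich} if $\ell(r)[\le b]$ is full for $r$. For a rich row $r$, let $Y_j(r)$ be the set of its neighbors $y$ with $y[\le b]=\ell(r)[\le b]$ and $y[b+1]=j$. For the other rows of $R$, let $Y_j(r)=Z(r)$. In both cases $|Y_j(r)|\ge\Delta/Q$. Let $\WW_0$ be the partition of $R$ according to the block of the label and according to whether the row is rich. It has at most $2Q$ cells.

Apply Theorem~\ref{step}, and let $g_a$ be the probability that $W_a$ is not flexible at level $a$. Then $\sum_a(\alpha_a+g_a)\le1701k^7\ln Q\le\eta A$, so we can fix $a<A$ with
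$$\alpha_a+g_a\le\eta.$$

The cycle $C$ is the union of two paths from $v_1$ to $u_1$. These two vertices are not adjacent, so each path has the form
\begin{equation}\label{arc}
v_1,\ u_{i_0},\ v_{j_1},\ u_{i_1},\ \dots,\ v_{j_m},\ u_{i_m},\ v_{j^*},\ u_1
\end{equation}
for some $m\ge0$. We associate with this path the sequence $((j_1,i_1),\dots,(j_m,i_m))$. Call a row $r\in R$ \emph{good} if it is rich and it follows the sequences of both paths at level $a$ in its cell of $\WW_a$. Otherwise call it \emph{bad}. We have
\begin{equation}\label{bad}
\PP(\rr\text{ is bad})\le f_b+g_a+2\theta\le2\eta+2\theta.
\end{equation}

\begin{lemma}\label{closing}
There are a column $z$ and strings $\sigma_0\in[k]^a$, $\tau_0\in[k]^b$ with the following property. For all $i,j\in[k]$ there is a good row $r$ with $z\in Z(r)$ such that $r[\le a]=\sigma_0$, $r[a+1]=i$, $\ell(r)[\le b]=\tau_0$ and $\ell(r)[b+1]=j$.
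\end{lemma}

\begin{proof}
Let $X=(\sigma[a+1],\tau[b+1])$ and $V=(\zz,\sigma[\le a],\tau[\le b])$. Further conditioning does not increase entropy, so the chain rule gives
$$H(X\mid V)\ge(\ln k-\alpha_a)+(\ln k-\beta_b)\ge\ln k^2-2\eta.$$
By Lemma~\ref{pinsker}, $V$ is uneven with probability at most $4k^4\eta=0.04$. By (\ref{bad}) and Markov's inequality, the probability that $\PP(\rr\text{ is bad}\mid V)\ge1/(2k^2)$ is at most $2k^2(2\eta+2\theta)<0.3$.

So $V$ has a value $(z,\sigma_0,\tau_0)$ for which neither of these happens. Given this value, each of the $k^2$ values of $X$ has probability at least $1/(2k^2)$, while $\rr$ is bad with probability less than $1/(2k^2)$. Hence each value of $X$ is attained by a good row.
\end{proof}

We can now embed $C$ in $G$. Map $u_1$ to $x$ and $v_1$ to $z$. For each of the two paths (\ref{arc}), let $r_0$ be the good row given by Lemma~\ref{closing} for the pair $(i_0,j^*)$. Let $r_0y_1r_1\dots y_mr_m$ be a walk showing that $r_0$ follows the sequence of the path. We map the path (\ref{arc}) to
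$$z,\ r_0,\ y_1,\ r_1,\ \dots,\ y_m,\ r_m,\ \ell(r_m),\ x,$$
which is a walk in $G$.

The rows $r_0,\dots,r_m$ lie in a single cell of $\WW_a$. So they all have prefix $\sigma_0$, they are all rich, and their labels lie in the same block. In particular, $\ell(r_m)$ has prefix $\tau_0$ followed by the digit $j^*$, and $y_t$ has prefix $\tau_0$ followed by the digit $j_t$. Consequently, for all $2\le i,j\le k$, the image of $u_i$ begins with $\sigma_0$ followed by $i$, and the image of $v_j$ begins with $\tau_0$ followed by $j$. These images are therefore distinct and appear in the correct order.

Finally, $x$ precedes all rows of $R$. The column $z$ precedes all columns with prefix $\tau_0$, because $z\in Z(r_0)$ and $b\ge B/2$. We have found a copy of $C$ in $G$. This contradiction shows that $\ex(n,C)<n^{3/2-\varepsilon}$ for all large powers $n$ of $k$, and proves Theorem~\ref{main}.\qed

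\section{Concluding remarks}\label{sec4}

Theorem~\ref{main} decides which cycle patterns have exponent $3/2$, but it does not determine the exponent of any other cycle. We made no attempt to optimize the power of $k$. Our argument does need some dependence on $k$, since a single missing walk produces only an information increment that tends to zero with $k$. It would already be interesting to bound all cycle patterns of size at least 3 by one exponent below $3/2$. We expect more. Gy\H ori et al., \cite{GKMTTV}, conjectured that every hexagon pattern has extremal function $\Theta(n^{4/3})$, and we propose the following bound for cycles of all lengths. By the construction of \cite{PT} its exponent would be best possible.

\begin{conjecture}
Every cycle pattern $C$ of size at least 3 satisfies $\ex(n,C)\le n^{4/3+o(1)}$.
\end{conjecture}

Conlon and Lee, \cite{CL}, proved that an unordered bipartite graph with degrees at most two on one side has exponent below $3/2$ unless it contains a four-cycle. Theorem~\ref{main} establishes the ordered analogue for cycles. Does it hold for every pattern with at most two 1-entries in each row? Our proof closes the cycle with the help of an extreme row and an extreme column, and we do not know how to close many cycles at once.

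The same question arises for edge-ordered graphs. Janzer, Janzer, Methuku and Tardos, \cite{JJMT}, showed that the edge-ordered four-cycle $C_4^{1243}$ has extremal function $\Theta(n^{3/2})$. We ask whether all longer edge-ordered cycles of order chromatic number 2 have smaller exponents. Our choice of the level $b$ relies on a single order of the columns shared by all rows, which an edge-ordered host graph need not have.

\end{document}
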